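\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{{\bf The Bosonic String Field with Infinitely Many Oscillators:
Exponential Type and Convolution of Any Number of Propagators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the free field of the closed bosonic string, with all its
oscillators and its whole mass spectrum, at fixed configurations of the
string. For almost every configuration the field is an operator valued
Ultradistribution of Exponential Type (UET). We find its exact growth
rate, which is smaller than the Hagedorn rate. For almost every pair of
configurations we obtain the exact decay rate of the propagator, which is
faster than exponential, and the exact growth rate of its residues. As a
consequence, the convolution of any number of these propagators exists in
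every dimension $D\geq3$ with no subtraction or finite part. In the
absence of a tachyon it is an absolutely convergent integral, and its
continuation to Minkowskian momenta is a UET of type zero.
\end{abstract}

\section{Introduction}

Bollini, Rocca and their collaborators have used the Ultradistributions of
Sebasti\~ao e Silva \cite{silva} to give a meaning to divergent
convolutions of propagators \cite{conv}. In \cite{br} Bollini and Rocca
applied Ultradistributions of Exponential Type (UET) to the closed bosonic
string. They wrote the string field as a superposition of UET of compact
support (CUET) and obtained a finite convolution of two propagators. In
that work all the component fields are massless, the sum over components
is left formal, and the convolution is taken component by component, by
assigning a finite value to a divergent integral. The sequels \cite{seq}
also treat two propagators. Plastino and Rocca \cite{pr} convolved any
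number of massless scalar propagators by discarding a pole in the
dimension.

The propagator with the usual mass spectrum was computed for special
boundary states by Cohen, Moore, Nelson and Polchinski \cite{cmnp}. For
point-like strings it is singular outside the light cone \cite{green}.
Martinec \cite{mar1,mar2} proposed a light cone for strings, noted that
the oscillators shift it by a constant, and pointed out that smooth loops
have measure zero, so that the typical string needs another treatment.
Lowe \cite{lowe} and Dimock \cite{dim} avoid the shift by smearing over
the configurations. The relation between exponential growth in momentum
and a minimal length is discussed in \cite{kap}. In covariant string field
theory the loop integrals converge because of the vertices \cite{sz}.

Here the sum over all the components is carried out at fixed, unsmeared
configurations, including the typical ones. We put $\alpha'=2$. The string
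oscillates in $\nu\geq1$ directions, space-time has dimension $D\geq3$,
and the masses are
\begin{equation}\label{mass}
m_N^2=m_0^2+2N,\qquad N=0,1,2,\dots
\end{equation}
The critical string in the light-cone gauge \cite{kk} has $\nu=24$,
$D=26$, $m_0^2=-2$. As in \cite{mar1,lowe}, we let $m_0^2$ be a real
parameter. The massless spectrum of \cite{br} corresponds to $m_0=0$ and
the formal limit $\alpha'\to\infty$.

Let $\Delta(k^2;X,Y)$ be the propagator between the strings $X$ and $Y$,
and $c_N(X,Y)$ the weight of the level $N$ in it. ``Almost every'' refers
to the Gaussian measure of the oscillator vacuum. We prove the following.

\medskip
{\bf I}- For almost every $X$ the string field is an operator valued UET
which is not tempered, and
\begin{equation}\label{r1}
\limsup_{N\to\infty}\frac{\ln c_N(X,X)}{m_N}
=\sqrt{\nu\left(\frac{\pi^2}{3}+8\ln2\right)}.
\end{equation}

{\bf II}- For almost every $(X,Y)$ the propagator with $M$ modes converges
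as $M\to\infty$ when $k^2>-m_0^2$. The limit is meromorphic in $k^2$, with
residues $c_N(X,Y)$, and
\begin{equation}\label{r2}
\lim_{k\to+\infty}\frac{\ln\Delta(k^2;X,Y)}{k\sqrt{\ln k}}=-2\sqrt\nu,
\end{equation}
\begin{equation}\label{r3}
\limsup_{N\to\infty}\frac{\ln|c_N(X,Y)|}{m_N/\sqrt{\ln m_N}}
=\frac{\pi}{2}\sqrt\nu .
\end{equation}

{\bf III}- For such pairs and $m_0^2\geq0$, the Euclidean convolution of
any number of propagators converges absolutely for $k\neq0$ and again
obeys (\ref{r2}). It continues to a UET of type zero whose discontinuity
is the one required by unitarity. For $m_0^2>0$ the momentum integral of
every Feynman graph converges absolutely. For $m_0^2<0$ the Euclidean
convolution exists with the usual $i0$ at the tachyon poles.

\medskip
Sections 2 to 4 collect what is needed about UET, string configurations
and string states. Section 5 gives the behavior of the heat kernel at
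short proper times. In section 6 we prove {\bf I}. In sections 7 and 8 we
prove {\bf II}, together with a criterion for the existence of the
propagator at a given pair of strings. In section 9 we prove {\bf III}.
Section 10 discusses the scope of the results.

\section{Ultradistributions of Exponential Type}

Let ${\cal Z}$ be the space of entire functions, of one or several
variables, for which all the norms
\begin{equation}
\|\phi\|_j=\sup_{|\Im z|\leq j}e^{j|\Re z|}|\phi(z)|
\end{equation}
are finite. The Fourier transform is an automorphism of ${\cal Z}$, and
the UET are the elements of its dual \cite{silva,br}. A function $F$ of
one variable, analytic off the real axis, will be called of type at most
$b\geq0$ if
\begin{equation}
|F(z)|\leq C_{b'}e^{b'|\Re z|}\qquad(|\Im z|\geq1)
\end{equation}
for every $b'>b$. It defines the UET
$\phi\mapsto\oint_\Gamma F\phi\,dz$, where $\Gamma$ consists of the lines
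$\Im z=\pm1$ with opposite orientations.

Our UET will be obtained in the following way. Let $\chi$ be a real,
locally finite measure on $[0,\infty)$, and put
\begin{equation}
R(t)=\int e^{-st}d\chi(s),\qquad \bar R(t)=\int e^{-st}d|\chi|(s).
\end{equation}
Suppose that $\bar R(t)<\infty$ for all $t>0$ and that $R$ is integrable
on $(0,1)$. For $\Re\rho>0$ and any $0<t_0\leq1$ we have
\begin{equation}\label{split}
f(\rho):=\int_0^\infty e^{-\rho t}R(t)\,dt
=\int_0^{t_0}e^{-\rho t}R(t)\,dt
+\int\frac{e^{-t_0(\rho+s)}}{\rho+s}\,d\chi(s).
\end{equation}
The right side is analytic when $-\rho$ is outside the support of $\chi$.
As distributions in $s$,
\begin{equation}\label{jump}
f(-s-i0)-f(-s+i0)=2\pi i\,\chi .
\end{equation}
Since $|s-z^2|\geq(\Im z)^2$ for $s\geq0$, and $\Re(z^2)\leq(\Re z)^2$,
\begin{equation}\label{bound}
|f(-z^2)|\leq e^{t_0(\Re z)^2}\,[C+\bar R(t_0)]\qquad(|\Im z|\geq1),
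\end{equation}
with $C$ independent of $t_0$. Choosing $t_0=\min(1,b'/2|\Re z|)$ we
conclude that {\it $f(-z^2)$ is a UET of type at most $b$ whenever
$\limsup_{t\to0}4t\ln\bar R(t)\leq b^2$.}

We shall also use, for $a\geq0$, $t>0$ and $0<\eta<1$, the inequality
\begin{equation}\label{sum}
\sum_{N\geq0}e^{a\sqrt{2N}-2Nt}\leq
\left(1+\frac1{2\eta t}\right)\exp\frac{a^2}{4(1-\eta)t}.
\end{equation}
It follows from $am-(1-\eta)tm^2\leq a^2/[4(1-\eta)t]$.

\section{The Configurations of the Closed String}

With its center of mass removed, a configuration is a sequence
$X=(X_n)_{n\geq1}$ of vectors of $\mathbb{C}^\nu$. It stands for
\begin{equation}
X(\sigma)=\sum_{n\geq1}n^{-1/2}
\left(X_ne^{in\sigma}+\overline{X_n}e^{-in\sigma}\right).
\end{equation}
A shift of $\sigma$ gives $X^\theta=(e^{in\theta}X_n)$. The mean square
distance between two strings, up to such shifts, is
\begin{equation}
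{\rm dist}^2(X,Y)=\inf_\theta\;
2\sum_{n\geq1}\frac{|X_n-e^{in\theta}Y_n|^2}{n}\in[0,\infty].
\end{equation}
We call $X$ {\it regular} if the limit
\begin{equation}
\omega(X)=\lim_{M\to\infty}\frac1M\sum_{n\leq M}|X_n|^2
\end{equation}
exists and is finite. Then $|X_n|^2=O(n)$. For two regular configurations
we define
\begin{equation}\label{ell}
\ell^2(X,Y)=\frac{\pi^2\nu}{3}+4[\omega(X)+\omega(Y)]\ln2,
\qquad \Lambda={\rm dist}^2-\ell^2 .
\end{equation}
The pair is {\it separated} if $\Lambda>0$.

Let $\mu$ be the measure under which the real and imaginary parts of the
components of all the $X_n$ are independent, with law
$\pi^{-1/2}e^{-\xi^2}d\xi$. Square integrable loops have $\omega=0$. By
the law of large numbers, $\mu$-almost every $X$ has $\omega(X)=\nu$.

We call a pair {\it typical} if $\omega(X)=\omega(Y)=\nu$ and, uniformly
in $\theta$,
\begin{equation}\label{typ}
S_M(\theta):=\sum_{n\leq M}|X_n-e^{in\theta}Y_n|^2=2\nu M+O(M^{3/4}).
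\end{equation}
Under $\mu\times\mu$, and for fixed $\theta$, the terms of $S_M$ are
independent and identically distributed, with mean $2\nu$ and a finite
exponential moment. The exponential Chebyshev inequality gives
\[{\rm Prob}\left(|S_M(\theta)-2\nu M|>M^{3/4}\right)\leq2e^{-c\sqrt M}.\]
We apply this at $M^2$ equally spaced angles and use the Borel--Cantelli
lemma. The other angles are covered by
\[|S_M'(\theta)|\leq M\sum_{n\leq M}(|X_n|^2+|Y_n|^2)=O(M^2).\]
Hence {\it almost every pair is typical.} By partial summation, a typical
pair has ${\rm dist}=\Lambda=\infty$. This is the logarithmic divergence
of the size of a string \cite{kks}.

\section{The States in the Configuration Representation}

\subsection*{A finite number of modes}

In \cite{br} the states of one oscillator are the CUET
$\delta^{(j)}(z)/\sqrt{j!}$. For real $\xi$ the function
$\exp(-\sqrt2\,\xi z-z^2/2)$ belongs to ${\cal Z}$, and
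\begin{equation}\label{herm}
\left\langle\frac{\delta^{(j)}(z)}{\sqrt{j!}},
e^{-\sqrt2\,\xi z-z^2/2}\right\rangle=h_j(\xi),
\end{equation}
where $h_j$ is the Hermite polynomial normalized for
$\pi^{-1/2}e^{-\xi^2}d\xi$. Thus a state is evaluated at a configuration
by applying it to a product of such test functions.

The mode $n$ contains $2\nu$ real oscillators of frequency $n$. A finite
set $J$ of occupation numbers gives a product $h_J(X)$ of Hermite
polynomials, with energy $E_J$ above the vacuum. Mehler's formula reads,
for $|u|<1$,
\[\sum_ju^jh_j(\xi)h_j(\xi')=\frac1{\sqrt{1-u^2}}
\exp\left[\frac{u(\xi^2+\xi'^2)}{1+u}-\frac{u(\xi-\xi')^2}{1-u^2}\right].\]
Summing over the states of the first $M$ modes we get, for $\Re t>0$,
\[P^M_t(X,Y):=\sum_Je^{-tE_J}h_J(X)h_J(Y)=\]
\begin{equation}\label{mehler}
\prod_{n\leq M}(1-e^{-2nt})^{-\nu}
\exp\left[\frac{|X_n|^2+|Y_n|^2}{e^{nt}+1}
-\frac{|X_n-Y_n|^2}{2\sinh nt}\right].
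\end{equation}
The energy is the sum of the left and right levels, and their difference
generates the shifts of $\sigma$. The level matching condition is
therefore imposed by the average
\begin{equation}\label{avg}
K^M_t(X,Y)=\frac1{2\pi}\int_0^{2\pi}P^M_t(X,Y^\theta)\,d\theta .
\end{equation}

\subsection*{Infinitely many modes}

For regular $X,Y$ the product (\ref{mehler}) converges as $M\to\infty$. We
write $P_t$ and $K_t$ for the limits. The kernel $P_t$ is the known
amplitude of a free field on a cylinder (see \cite{mar1,gkrv}).

The series in (\ref{mehler}) also converges for $M=\infty$. For $X=Y$ and
$t>0$ its terms are nonnegative. In general it converges absolutely by the
Schwarz inequality, with a bound unchanged by $Y\to Y^\theta$. Hence
\begin{equation}\label{K}
K_t(X,Y)=\sum_{N\geq0}c_N(X,Y)e^{-2Nt},\qquad
c_N(X,Y)=\sum_a\psi_{Na}(X)\psi_{Na}(Y).
\end{equation}
Here the $\psi_{Na}$ are a real orthonormal basis of the finite
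dimensional space of shift invariant states of energy $2N$.

For $t>0$ we have $K_t>0$. Since $\sum_Je^{-2tE_J}<\infty$, the series
converges in $L^2(\mu\times\mu)$ too, and $K_t$ is the kernel of a
contraction of $L^2(\mu)$.

\section{The Heat Kernel at Short Proper Times}

Let $X,Y$ be regular and $t>0$. We write
$\ln P_t(X,Y^\theta)=A_t-Q_t(\theta)$, with
\[A_t=\sum_n\left[-\nu\ln(1-e^{-2nt})
+\frac{|X_n|^2+|Y_n|^2}{e^{nt}+1}\right],\]
\begin{equation}
Q_t(\theta)=\sum_n\frac{|X_n-e^{in\theta}Y_n|^2}{2\sinh nt}.
\end{equation}
We have $-\int_0^\infty\ln(1-e^{-2s})\,ds=\pi^2/12$ and
$\int_0^\infty(e^s+1)^{-1}ds=\ln2$. Comparison with these integrals, after
a partial summation in the second term, gives
\begin{equation}\label{A}
\lim_{t\to0}4tA_t=\ell^2(X,Y).
\end{equation}
Next,
\begin{equation}
4tQ_t(\theta)=2\sum_n\frac{|X_n-e^{in\theta}Y_n|^2}{n}\;
\frac{nt}{\sinh nt}
\end{equation}
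is continuous in $\theta$ and increases as $t$ decreases. Its minimum is
at most ${\rm dist}^2$. If $c<{\rm dist}^2$, the open sets
$\{\theta:4tQ_t(\theta)>c\}$ increase and cover the circle, so one of them
is the whole circle. Thus $4t\min Q_t\to{\rm dist}^2$.

From $|X_n|^2+|Y_n|^2=O(n)$ we get $|Q_t'(\theta)|=O(t^{-3})$. So $Q_t$
stays within $1$ of its minimum on an arc of length of order $t^3$, and
\begin{equation}\label{lap}
\ln K_t=A_t-\min_\theta Q_t(\theta)+O(\ln(1/t)).
\end{equation}
We conclude that {\it for every pair of regular configurations}
\begin{equation}\label{var}
\lim_{t\to0}4t\ln K_t(X,Y)=\ell^2(X,Y)-{\rm dist}^2(X,Y)=-\Lambda .
\end{equation}
This is Varadhan's formula with an additional term $\ell^2$. The version
between sets of positive measure has no such term \cite{hr}. The
competition between the diagonal growth of a heat kernel and the distance
is familiar on infinite dimensional tori \cite{torus}.

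For a typical pair, partial summation in (\ref{typ}) gives, uniformly in
$\theta$,
\[Q_t(\theta)=\sum_n\frac{\nu}{\sinh nt}
+O\left(\sum_n\frac{n^{-1/4}}{nt}\right)
=\frac\nu t\ln\frac1t+O(1/t).\]
Therefore {\it for typical pairs}
\begin{equation}\label{vartyp}
\ln K_t(X,Y)=-\frac\nu t\ln\frac1t+O(1/t).
\end{equation}

We also need a bound uniform in $M$. Let the pair be separated, and take
$\ell^2<c<{\rm dist}^2$. The truncated sums satisfy $A^M_t\leq A_t$, and
$4tQ^M_t$ increases with $M$ and with $1/t$. The covering argument gives
$M_0$ and $t_1$ such that $4tQ^M_t>c$ for all $\theta$, $M\geq M_0$ and
$t\leq t_1$. For $t\geq t_1$ we have $K^M_t\leq e^{A_{t_1}}$. By (\ref{A})
there are then $C,\lambda>0$ with
\begin{equation}\label{unif}
K^M_t(X,Y)\leq Ce^{-\lambda/4t}\qquad(t>0,\ M_0\leq M\leq\infty).
\end{equation}

\section{The String Field}

Let $\varphi_{Na}(x)$ be independent free Hermitian fields of mass $m_N$.
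The string field is the sum of these fields multiplied by the
corresponding states. By (\ref{herm}), its value at the configuration $X$
is
\begin{equation}\label{field}
\Phi(x,X)=\sum_{N,a}\varphi_{Na}(x)\,\psi_{Na}(X).
\end{equation}
When we regard $\Phi$ as an operator we omit the finitely many levels with
$m_N^2<0$.

Let $X$ be regular and $\ell_X=\ell(X,X)$. The numbers $c_N(X,X)$ are
nonnegative, so $c_N(X,X)\leq e^{2Nt}K_t(X,X)$. Taking
$t=\ell_X/(2\sqrt{2N})$ in (\ref{var}) gives
$\ln c_N(X,X)\leq(\ell_X+o(1))\sqrt{2N}$. Conversely, a bound
$c_N(X,X)\leq Ce^{a\sqrt{2N}}$ with $0<a<\ell_X$ would contradict
(\ref{var}), by (\ref{sum}). Hence
\begin{equation}\label{type}
\limsup_{N\to\infty}\frac{\ln c_N(X,X)}{m_N}=\ell_X .
\end{equation}
For $\omega(X)=\nu$ this is (\ref{r1}).

Smeared with a function $\phi(x)$, the field creates a one-particle vector
of squared norm
\begin{equation}\label{norm}
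\sum_Nc_N(X,X)\int|\hat\phi(k)|^2\frac{d^{D-1}{\bf k}}{(2\pi)^{D-1}2k_0},
\qquad k_0=\sqrt{{\bf k}^2+m_N^2}.
\end{equation}
On the mass shell the Euclidean length of $k$ satisfies
$|k|^2=m_N^2+2{\bf k}^2$. By (\ref{type}), for $a>\ell_X/2$ the sum
(\ref{norm}) is at most $C\sup_k e^{2a|k|}|\hat\phi(k)|^2$. The smeared
series (\ref{field}) then converges on every vector with finitely many
particles, and depends continuously on $\phi\in{\cal Z}$.

Now take the Schwartz function $\hat\phi=\exp(-a\sqrt{1+|k|^2})$ with
$0<a<\ell_X/2$. The region $|{\bf k}|\leq1$ contributes at least
$Cm_N^{-1}e^{-2am_N}$ to the integral for large $N$, so (\ref{norm})
diverges.

Thus {\it for every regular $X$ the field $\Phi(\cdot,X)$ is an operator
valued UET and is not tempered. The critical rate of exponential decay for
its test functions is exactly $\ell_X/2$.} This proves {\bf I}.

The mean of $c_N(X,X)$ is the number of states of level $N$. Its logarithm
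is asymptotic to $\beta_Hm_N$, where $\beta_H^2=4\pi^2\nu/3$ and $\beta_H$
is the inverse Hagedorn temperature. For almost every $X$,
\begin{equation}
\frac{\ell_X^2}{\beta_H^2}=\frac14+\frac{6\ln2}{\pi^2}<1 .
\end{equation}

For two regular configurations we put
\begin{equation}\label{b}
b(X,Y)=\max\left(0,\;\limsup_{N\to\infty}\frac{\ln|c_N(X,Y)|}{m_N}\right).
\end{equation}
By the Schwarz inequality, $b(X,Y)\leq(\ell_X+\ell_Y)/2$.

\section{The Propagator of the String Field}

We write $\rho=k^2$, positive for Euclidean or spacelike momenta. For
$\rho>-m_0^2$ and $M\leq\infty$ let
\begin{equation}\label{prop}
\Delta^M(\rho;X,Y)=\int_0^\infty e^{-(\rho+m_0^2)t}K^M_t(X,Y)\,dt,
\qquad\Delta=\Delta^\infty .
\end{equation}
Since $K_t$ is the positive kernel of a contraction, Fubini's theorem
gives the absolutely convergent integral
\begin{equation}\label{comp}
\iint\psi_{Na}(X)\,\Delta(\rho;X,Y)\,\psi_{N'a'}(Y)\,d\mu(X)\,d\mu(Y)
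=\frac{\delta_{NN'}\delta_{aa'}}{\rho+m_N^2}.
\end{equation}
So $\Delta$ is the propagator of the field (\ref{field}). Its values at
almost every pair determine the propagators of all the components.

\subsection*{The limit of infinitely many modes}

If $\Lambda>0$ we use (\ref{unif}) and dominated convergence. If
$\Lambda<0$ we use (\ref{var}) and Fatou's lemma. We obtain, {\it for
regular $X,Y$ and all $\rho>-m_0^2$,}
\begin{equation}\label{crit}
\lim_{M\to\infty}\Delta^M(\rho;X,Y)=
\begin{cases}
\Delta(\rho;X,Y)<\infty&\text{if }{\rm dist}(X,Y)>\ell(X,Y),\\
+\infty&\text{if }{\rm dist}(X,Y)<\ell(X,Y).
\end{cases}
\end{equation}
In the first case (\ref{split}) applies with $R=K_t$ and
$\chi=\sum_Nc_N\delta_{2N}$, and $\Delta(\rho)=f(\rho+m_0^2)$. Hence
$\Delta$ is meromorphic in $\rho$, with at most simple poles at $-m_N^2$
and residues $c_N(X,Y)$.

\subsection*{Position space}

Let $m_0^2\geq0$. We take the Euclidean Fourier transform under the
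integral sign in (\ref{prop}) and put $v=1/4t$. This gives
\[G(x)=\int_0^\infty e^{-vx^2}g(v)\,dv,\]
\begin{equation}\label{g}
g(v)=\frac{v^{D/2-2}}{4\pi^{D/2}}\,R(1/4v),\qquad R(t)=e^{-m_0^2t}K_t .
\end{equation}
The function $g$ is positive and integrable at $0$, and
$v^{-1}\ln g(v)\to-\Lambda$ as $v\to\infty$. By Landau's theorem
\cite{widder}, the Laplace transform of a positive function is singular at
its abscissa of convergence, if that is finite. Therefore {\it $G$ is
analytic for $\Re\, x^2>-\Lambda$, and for finite $\Lambda$ it is singular
at}
\begin{equation}\label{cone}
x^2+{\rm dist}^2(X,Y)=\ell^2(X,Y).
\end{equation}
{\it For a typical pair $G$ is an entire function of $x^2$.}

For $\nu=24$ and smooth loops, $\ell^2=4\pi^2\alpha'$. This is the shifted
light cone of \cite{green,mar2}. For strings with $\omega=\nu$ the shift
is instead $(4\pi^2+96\ln2)\alpha'$.

\subsection*{Large Euclidean momenta}

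For a separated pair, (\ref{unif}) and
$k^2t/2+\lambda/4t\geq|k|\sqrt{\lambda/2}$ give, for large $|k|$,
\begin{equation}\label{expdec}
\Delta(k^2;X,Y)\leq Ce^{-|k|\sqrt{\lambda/2}} .
\end{equation}

Now let $R$ be any bounded positive function with
$\ln R(t)\sim-(\nu/t)\ln(1/t)$ as $t\to0$. We estimate
$\int_0^\infty e^{-k^2t}R(t)\,dt$ as $k\to+\infty$. The region
$t\geq(\ln k)/k$ contributes $O(e^{-k\ln k})$. In the remaining region
$\ln(1/t)\geq(1-o(1))\ln k$, so
\[k^2t-\ln R(t)\geq k^2t+(1-o(1))\frac{\nu\ln k}{t}
\geq(2-o(1))\,k\sqrt{\nu\ln k}.\]
This bound is attained asymptotically on the interval of length $k^{-2}$
that starts at $t=\sqrt{\nu\ln k}/k$. Hence
\begin{equation}\label{decay}
\ln\int_0^\infty e^{-k^2t}R(t)\,dt\sim-2k\sqrt{\nu\ln k}.
\end{equation}
By (\ref{vartyp}) we may take $R=K_t$. The shift of $k^2$ by $m_0^2$ does
not affect the result. Thus {\it (\ref{r2}) holds for every typical pair.}

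\section{The Residues of the Propagator}

We now prove (\ref{r3}). The upper bound needs an estimate of $P_t$ for
complex $t$. The lower bound will follow from (\ref{r2}).

\subsection*{The upper bound}

Let $j$ be a large integer, $\varepsilon=1/j$, $L=\ln j$ and
$n_0=\lceil L^6\rceil$. For $0\leq\phi\leq2\pi$ put
$t=(\varepsilon+i\phi)/2$, $u=e^{-t}$ and $w=u^2$. By (\ref{avg}),
(\ref{K}) and Cauchy's inequality,
\begin{equation}\label{cauchy}
|c_N(X,Y)|\leq e^{N\varepsilon}\sup_{\phi,\theta}|P_t(X,Y^\theta)| .
\end{equation}
Define
\[B(\zeta)=\Re\frac{\zeta}{1-\zeta},\qquad
\alpha_n^\pm=\tfrac12|X_n\mp e^{in\theta}Y_n|^2 .\]
Formula (\ref{mehler}) becomes
\begin{equation}
\ln|P_t(X,Y^\theta)|=-\nu\sum_n\ln|1-w^n|
-\sum_{n,\pm}\alpha_n^\pm B(\pm u^n).
\end{equation}
In the unit disk $B>-1/2$ and $B(\zeta)+B(-\zeta)=2B(\zeta^2)$. We use the
first fact for $n\leq n_0$ and the second for $n>n_0$. For regular $X,Y$
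this gives
\begin{equation}\label{UT}
\ln|P_t(X,Y^\theta)|\leq\nu U+T+O(n_0),
\end{equation}
where
\[U=-\sum_{n\geq1}\ln|1-w^n|-2\sum_{n>n_0}B(w^n),\qquad
T=-\sum_{n>n_0,\,\pm}(\alpha_n^\pm-\nu)B(\pm u^n).\]

We first bound the random part $T$. For fixed $\theta$ the $\alpha_n^\pm$
are independent, and the mean of $e^{-y\alpha_n^\pm}$ is $(1+y)^{-\nu}$
for $y>-1$. Moreover $y-\ln(1+y)\leq y^2$ for $y\geq-1/2$, and
$|B(\pm u^n)|\leq2/(n\varepsilon)$. With $p=\varepsilon L^3<1$, the mean
of $e^{pT}$ is therefore at most
\[\exp\left(\nu p^2\sum_{n>n_0}\frac{8}{n^2\varepsilon^2}\right)
\leq e^{8\nu}.\]
It follows that
\[{\rm Prob}\left(T>\varepsilon^{-1}L^{-3/2}\right)
\leq\exp\left(8\nu-L^{3/2}\right).\]
We apply this on a grid of mesh $\varepsilon^5$ in $(\phi,\theta)$, which
has $O(j^{10})$ points. The total probability is summable in $j$. Since
$|X_n|^2+|Y_n|^2=O(n)$, the gradient of $T$ is
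$O(\varepsilon^{-2}\sum_nn^2e^{-n\varepsilon/2})=O(\varepsilon^{-5})$. By
the Borel--Cantelli lemma, for almost every pair,
\begin{equation}\label{T}
\sup_{\phi,\theta}T\leq\varepsilon^{-1}L^{-3/2}+O(1)\qquad(j\to\infty).
\end{equation}

We turn to $U$. Expanding the logarithms gives
$-\sum_n\ln|1-w^n|=\sum_nB(w^n)/n$. Also
$\sum_nw^n/(1-w^n)=\sum_m\tau(m)w^m$, where $\tau(m)$ is the number of
divisors of $m$. Since $|B(w^n)|\leq1/(n\varepsilon)$,
\begin{equation}\label{U1}
U=-2\Re\sum_m\tau(m)w^m+\sum_{n\leq n_0}\left(2+\frac1n\right)B(w^n)
+O\left(\frac1{n_0\varepsilon}\right).
\end{equation}
By Dirichlet's approximation theorem there are coprime integers $a,q$ with
\[w=e^{2\pi ia/q}e^{-z},\qquad1\leq q\leq\varepsilon^{-3/4},\qquad
\Re z=\varepsilon,\qquad|\Im z|\leq2\pi\varepsilon^{3/4}/q .\]
In particular $|z|\leq8\varepsilon^{3/4}$ and
$q|z|\leq8\varepsilon^{1/4}$.

We use the following classical estimate, uniform in $x>0$, $a$ and $q$:
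\begin{equation}\label{div}
\sum_{m\leq x}\tau(m)e^{2\pi iam/q}
=\frac xq\left(\ln\frac{x}{q^2}+2\gamma-1\right)
+O\left((\sqrt x+q)\ln2q\right),
\end{equation}
where $\gamma$ is Euler's constant. To check it, write the left side as
\[2\sum_{n\leq\sqrt x}\ \sum_{n<l\leq x/n}e^{2\pi ianl/q}+O(\sqrt x).\]
If $q\nmid n$ the inner sum is at most $1/|\sin(\pi an/q)|$ in modulus,
and each block of $q$ consecutive values of $n$ contributes $O(q\ln2q)$.
If $q\mid n$ the inner sum is $x/n-n+O(1)$. These terms give the main term
of (\ref{div}), because $\sum_{l\leq y}1/l=\ln y+\gamma+O(1/y)$ for all
$y>0$.

Multiplying (\ref{div}) by $ze^{-zx}$ and integrating over $x>0$ we get
\begin{equation}\label{lam}
\sum_m\tau(m)w^m=\frac{\gamma-\ln(q^2z)}{qz}+O(\varepsilon^{-3/4}L).
\end{equation}
Now let $n\leq n_0$. If $q\nmid n$, the argument of $w^n$ is at a distance
at least $\pi/q$ from $2\pi\mathbb{Z}$, so $B(w^n)=O(q)$. If $q\mid n$,
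then $|nz|\leq1$ and $B(w^n)=\Re(1/nz)+O(1)$. Inserting this and
(\ref{lam}) in (\ref{U1}),
\begin{equation}
U=\frac2q\,\Re\,\frac{\ln(q^2z)+h}{z}+O\left(\frac1{\varepsilon L^6}\right),
\end{equation}
where $h$ is real and $h=O(\ln L)$.

Write $z=|z|e^{i\beta}$ with $|\beta|<\pi/2$, and
$y=\cos\beta=\varepsilon/|z|$. Then $\varepsilon^{1/4}/8\leq y\leq1$.
Using $\beta\sin\beta\leq\pi/2$ we find
\begin{equation}
U\leq\frac{2}{q\varepsilon}\left[\frac\pi2\,y
-y^2\left(L-2\ln q-\ln\frac1y-h\right)\right]
+O\left(\frac1{\varepsilon L^6}\right).
\end{equation}
The square bracket is always $O(yL)$. So if $q>L^3$ or $y<L^{-3}$ we have
$U\leq C/(\varepsilon L^2)$. Otherwise the factor multiplying $y^2$ is
$L+O(\ln L)$, and maximizing over $y$ bounds the bracket by
$(1+o(1))\pi^2/(16L)$. In all cases, uniformly in $\phi$,
\begin{equation}\label{U}
U\leq(1+o(1))\frac{\pi^2}{8\varepsilon L}.
\end{equation}

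We combine (\ref{cauchy}), (\ref{UT}), (\ref{T}) and (\ref{U}), and take
for $j$ the integer part of $(2/\pi)\sqrt{(N\ln N)/\nu}$. For almost every
pair,
\begin{equation}\label{upper}
\ln|c_N(X,Y)|\leq(1+o(1))\,\pi\sqrt{\frac{\nu N}{\ln N}}
=(1+o(1))\,\frac{\pi\sqrt\nu}{2}\,\frac{m_N}{\sqrt{\ln m_N}}.
\end{equation}

\subsection*{The lower bound}

The $c_N$ do not depend on $m_0$, so we put $m_0=0$. Let the pair be
typical. Suppose that the upper limit in (\ref{r3}) is smaller than a
number $b_0$ with $0<b_0<\pi\sqrt\nu/2$.

Let $\Re k\geq2$, with $y=|\Im k|$ large. Treating separately the levels
with $m_N\leq y/\ln y$, we have for all $N$
\[|c_N|\leq e^{O(y/\ln y)}e^{am_N},\qquad
a=\frac{b_0}{\sqrt{\ln(y/\ln y)}}.\]
We use (\ref{bound}) with $z=ik$ and $t_0=a/2y$, and then (\ref{sum}) with
$\eta$ arbitrarily small. Uniformly in $\Re k\geq2$,
\begin{equation}\label{side}
\ln|\Delta(k^2)|\leq(b_0+o(1))\frac{y}{\sqrt{\ln y}}.
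\end{equation}
For bounded $y$, $\Delta(k^2)$ is bounded by (\ref{bound}).

Choose $\kappa$ with $4b_0/\pi<\kappa<2\sqrt\nu$. For $c>0$ consider
\begin{equation}
H_c(k)=\Delta(k^2)\exp\left[\kappa k\sqrt{\ln k}+c(k-2)\right],
\qquad\Re k\geq2,
\end{equation}
with principal branches. On the line $\Re k=2$,
\[\Re\left(k\sqrt{\ln k}\right)
=-\left(\frac\pi4+o(1)\right)\frac{y}{\sqrt{\ln y}}.\]
So $|H_c|\leq C_0$ on this line, with $C_0$ independent of $c$. By
(\ref{r2}), $H_c$ is bounded on the real half line. Everywhere it is
$O(\exp|k|^{3/2})$.

The Phragm\'en--Lindel\"of theorem \cite{tit} says that a function of
order less than $2$ in a right angle, bounded on its sides, is bounded
inside. We apply it in the two quadrants with vertex $2$. Then $H_c$ is
bounded in the half plane, and hence is bounded there by $C_0$. Letting
$c\to\infty$ gives $\Delta(k^2)=0$ for $k>2$, which contradicts $K_t>0$.

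Together with (\ref{upper}), this shows that {\it (\ref{r3}) holds for
almost every pair. In particular $b(X,Y)=0$ almost everywhere.} The proof
of {\bf II} is complete.

\section{The Convolution of Propagators}

Consider $r\geq2$ separated pairs, with propagators
$\Delta_1,\dots,\Delta_r$. No relation between different pairs is assumed.
As in \cite{br}, the convolution acts only on the momentum:
\begin{equation}\label{Pi}
\Pi(k^2)=\int\Delta_1(k_1^2)\cdots\Delta_r(k_r^2)
\prod_{i<r}\frac{d^Dk_i}{(2\pi)^D},\qquad k_1+\dots+k_r=k .
\end{equation}

\subsection*{Euclidean space}

Let $m_0^2\geq0$, and let $R_i$, $g_i$ be the functions (\ref{g}) of the
pair $i$. We insert (\ref{prop}) in (\ref{Pi}). The integrand is positive,
so the Gaussian integrals may be done first. The result is
\begin{equation}\label{PiR}
\Pi(\rho)=\int_0^\infty e^{-\rho t}R(t)\,dt,\qquad
R(1/4v)=4\pi^{D/2}v^{2-D/2}g(v),
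\end{equation}
\begin{equation}\label{gconv}
g(v)=\int\limits_{v_i>0,\ v_1+\dots+v_r=v}
g_1(v_1)\cdots g_r(v_r)\,dv_1\cdots dv_{r-1}.
\end{equation}
By Euler's beta integral, for any real $\lambda$,
\begin{equation}\label{beta}
g_i(v)\leq Cv^{D/2-2}e^{-\lambda v}\ \text{ for all }i
\quad\Longrightarrow\quad
g(v)\leq C'v^{r(D/2-1)-1}e^{-\lambda v}.
\end{equation}
The hypothesis holds with some $\lambda>0$, by (\ref{unif}). So $R$
vanishes exponentially at $t=0$ and is bounded at infinity.

Hence {\it the convolution (\ref{Pi}) converges absolutely for every
$k\neq0$, every $r$ and every $D\geq3$.} As an ordinary convolution of
integrable functions, it is associative and commutative. Since
(\ref{unif}) is uniform in $M$, it is also the limit of the convolutions
with $M$ modes. By (\ref{crit}) and Fatou's lemma, that limit would be
infinite if one pair had $\Lambda<0$.

Suppose that the pairs are typical. By (\ref{vartyp}),
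$\ln g_i(v)\sim-4\nu v\ln v$ as $v\to\infty$. For $0<c<4\nu$ we then have
$g_i(v)\leq Cv^{D/2-2}e^{-cv\ln v}$ for all $v>0$. The convexity
inequality $\sum_iv_i\ln v_i\geq v\ln(v/r)$ bounds (\ref{gconv}) from
above. The region $|v_i-v/r|\leq1$, $i<r$, bounds it from below. The two
bounds give $\ln g(v)\sim-4\nu v\ln v$. So (\ref{decay}) applies, and {\it
for typical pairs, independently of $r$ and $D$,}
\begin{equation}
\ln\Pi(k^2)\sim-2|k|\sqrt{\nu\ln|k|}\qquad(|k|\to\infty).
\end{equation}

\subsection*{Minkowskian space}

We keep $m_0^2\geq0$. Let $G_m$ be the Euclidean propagator of a scalar
field of mass $m$. For $x\neq0$, the K\"all\'en--Lehmann representation
\cite{kl} of a product of free propagators is
\begin{equation}
G_{m_{N_1}}(x)\cdots G_{m_{N_r}}(x)
=\int G_{\sqrt s}(x)\,d\chi_{N_1\dots N_r}(s).
\end{equation}
Here $d\chi_{N_1\dots N_r}$ is $ds/2\pi$ times the $r$-body phase space.
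It is positive, has polynomial growth, and vanishes below
$(m_{N_1}+\dots+m_{N_r})^2$.

Both sides are Laplace transforms in $x^2$. By uniqueness of the Laplace
transform, the multilinear map $(R_1,\dots,R_r)\mapsto R$ defined by
(\ref{g}), (\ref{gconv}) and (\ref{PiR}) sends the functions
$e^{-m_{N_i}^2t}$ to $\int e^{-st}d\chi_{N_1\dots N_r}(s)$. Let
$c_N^{(i)}$ be the residues of $\Delta_i$, and put
\begin{equation}\label{chi}
\chi=\sum_{N_1,\dots,N_r}c^{(1)}_{N_1}\cdots c^{(r)}_{N_r}\,
\chi_{N_1\dots N_r}.
\end{equation}
On each bounded interval this sum is finite.

Let $b$ be the largest of the numbers (\ref{b}) for the $r$ pairs, and let
$b'>b$. By (\ref{sum}),
\[\sum_N|c^{(i)}_N|e^{-m_N^2t}\leq Ce^{b'^2/4t}\qquad(t>0).\]
We apply (\ref{beta}) to these majorants, with $\lambda=-b'^2$. This
justifies summing over the levels term by term, and gives
\begin{equation}
R(t)=\int e^{-st}d\chi(s),\qquad
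\limsup_{t\to0}4t\ln\bar R(t)\leq b^2 .
\end{equation}
The hypotheses of section 2 are thus satisfied.

We conclude that {\it $\Pi$ continues analytically to the plane cut along
$\rho\leq-r^2m_0^2$. Its discontinuity (\ref{jump}) is the sum (\ref{chi})
over all the intermediate states. The function $\Pi(-z^2)$ is a UET of
type at most $b$ in the center of mass energy $z$.} By section 8, the type
is zero when each pair lies in a fixed set of full measure.

\subsection*{General graphs}

Let $m_0^2>0$. Take a connected graph with a separated pair on each line
$e$. Let $p$ denote the Euclidean external momenta at the vertices, with
sum zero and not all zero. Let ${\cal F}(p)$ be the affine space of line
momenta that satisfy momentum conservation. As coordinates on it we use
the momenta of the lines outside a spanning tree. Put
\begin{equation}
I(p)=\int_{{\cal F}(p)}\prod_e\Delta_e(k_e^2)\,dk,\qquad
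J(p)=\min_{{\cal F}(p)}\sum_e|k_e| .
\end{equation}
Each $\Delta_e$ is bounded and obeys (\ref{expdec}). So {\it $I(p)$
converges absolutely for every graph, also with any polynomial numerator.}

For typical pairs let $W(k)=2|k|\sqrt{\nu\ln(3+|k|)}$. By (\ref{r2}), for
each small $\eta>0$,
\[C^{-1}e^{-(1+\eta)W(k)}\leq\Delta_e(k^2)\leq Ce^{-(1-\eta)W(k)} .\]
We scale $p$ by a large factor $s$. On ${\cal F}(sp)$ the lines with
$|k_e|\leq s/\ln s$ carry a total momentum $o(s)$. On the other lines
$\ln|k_e|\geq(1-o(1))\ln s$. Hence
\[\sum_eW(k_e)\geq(2-o(1))J(p)\,s\sqrt{\nu\ln s}.\]
This bound is attained asymptotically on the unit ball around $s$ times a
minimizer for $J(p)$. Moreover the integral of $\exp(-\eta\sum_eW(k_e))$
over ${\cal F}(sp)$ is bounded uniformly in $s$. Letting $\eta\to0$ we
obtain, {\it for every graph with typical pairs,}
\begin{equation}
\ln I(sp)\sim-2J(p)\,s\sqrt{\nu\ln s}\qquad(s\to\infty).
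\end{equation}

\subsection*{The tachyonic case}

Let $m_0^2<0$, as for the critical string, and let the pairs be separated.
At real Euclidean momenta $\Delta$ has finitely many simple poles in
$k^2$. They lie on spheres, or at $k=0$, where $1/k^2$ is integrable. By
(\ref{expdec}), $\Delta(k^2-i0)$ is the sum of a distribution of compact
support and an exponentially decreasing function. Such distributions
decrease rapidly in the sense of Schwartz, and these form an associative
and commutative convolution algebra.

Therefore {\it the Euclidean convolution of any number of the
$\Delta_i(k^2-i0)$ exists with no subtraction.} For $\eta>0$ the functions
$\Delta_e(k^2-i\eta)$ are bounded and decrease exponentially, so every
graph built with them converges absolutely. This completes the proof of
{\bf III}.

\section{Discussion}

The proposal of \cite{br}, that UET describe the string field, holds in a
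sharp form for the full spectrum. At every regular configuration the field
is a UET and is not tempered, and its growth rate is the length
$\ell_X$. The same length gives the threshold (\ref{crit}) for the
existence of the propagator, and the position (\ref{cone}) of its first
singularity. The boundary case ${\rm dist}=\ell$ is not decided here.

The finite convolution of \cite{br} has been extended from two
propagators with massless components to any number of propagators with all
the levels summed. The mechanism is different. Two typical strings are at
an infinite mean square distance, and this suppresses short proper times.
No finite part has to be chosen.

These results concern fixed configurations, just as the convolution of
\cite{br} leaves the string variables free. They do not imply that a
further integration over the configurations converges. Indeed, by
(\ref{comp}), the mean of $\Pi$ over two independent pairs is the scalar
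one-loop integral of mass $m_0$, which is infinite for $D\geq4$ and
$m_0^2\geq0$. The ultraviolet divergence of the components is thus the
infinite mean of a quantity that is finite almost everywhere. We have not
treated the integrations over configurations at interaction vertices, nor
the infrared limit $\eta\to0$ of general graphs with a tachyon.

\end{document}
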